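\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\title{Rank Four Quadrics and Powers of the Ideal Sheaf of a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use quadrics of rank at most four to give a short proof of the vanishing
theorem of Rathmann and Vermeire for powers of the ideal sheaf of a smooth curve
of degree at least $2g+3$.
\end{abstract}

\section{Introduction}

This note starts from the question of whether the following theorem of
J.~Rathmann has a proof that stays on the curve. Throughout, $C$ is a smooth
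irreducible complex projective curve of genus $g$, and embeddings are by complete
linear series.

\begin{thm}[{\cite[4.2]{R}, \cite[1.16]{W}}]\label{rathmann}
If $C\subset\P^n$ has degree at least $2g+3$, then $H^1(\P^n,\I_C^2(k))=0$ for
all $k\geq 3$.
\end{thm}

A.~Bertram \cite{B} treated all powers of $\I_C$ in degree at least $(8g+2)/3$,
and P.~Vermeire extended that result to Rathmann's range:

\begin{thm}[{\cite[1.3]{V}}]\label{main}
If $C\subset\P^n$ has degree at least $2g+3$, then $H^i(\P^n,\I_C^a(k))=0$ for
all $a\geq 1$, $i>0$ and $k\geq 2a-1$.
\end{thm}

Vermeire's argument blows up a sequence of secant varieties and applies the
theorem on formal functions. The simplest earlier route that we know uses instead
Rathmann's proof of Theorem~\ref{rathmann}, followed by \cite[4.1]{V}. Rathmann
introduces the bundle
\[
\K=\ker\bigl(H^0(\I_C(2))\otimes\O_C\to N_C^*(2)\bigr)
\]
and reduces his theorem to $H^1(\K(1))=0$. He then exhibits $\K$ as a quotient of
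a direct image from $C\times C\times C$ \cite[2.2]{R}, and proves a vanishing
theorem on that threefold by means of filtrations, exterior powers and spectral
sequences \cite[3.1, 3.2]{R}. This method also applies to other twists of $\K$,
and related vanishing theorems on products of curves underlie the work of Ein, Niu
and Park on secant varieties \cite{ENP}.

We keep Rathmann's bundle and his reduction, and replace everything on the triple
product with the following observation:

\begin{thm}\label{introkey}
If $C\subset\P^n$ has degree at least $2g+3$, then $\K(1)$ is a quotient of a
direct sum of non-special line bundles.
\end{thm}

The line bundles are written down by a three-term formula. Theorem~\ref{main}
then follows, for all powers at once, by taking symmetric powers of the sequence
defining $\K$; see Theorem~\ref{general}, which also contains \cite[4.1]{V}.
Besides Riemann--Roch, the proof uses only the two classical facts recalled in
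Theorem~\ref{classical}.

The ingredients are old. Splitting a hyperplane section in two in order to
produce quadrics of rank at most four is the classical approach to Saint-Donat's
theorem \cite{SD} that such quadrics generate the ideal in degree at least $2g+2$,
and we claim no novelty for Lemma~\ref{points}. The formula in
Proposition~\ref{syzygy} is the usual linear syzygy among the minors of a
$2\times3$ matrix. Controlling $H^1$ of a kernel bundle by line bundles attached
to secant planes is an idea of Green and Lazarsfeld (see \cite{L}), and scrolls
are used to study $\I_C^2$ for canonical curves in \cite{W} and \cite{ABS}. What
appears to be new is Theorem~\ref{introkey} and the resulting proof.

Finally, \cite[3.3]{V} asserts a version of Theorem~\ref{rathmann} in which the
degree bound is replaced by hypotheses on syzygies and on separation of points.
Its case of degree at least $2g+3$, which is the one needed for
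Theorem~\ref{main}, is proved here. The general assertion is false, as we show in
Example~\ref{limits}.

\section{Elementary Facts}

We begin with the two results that we quote. A line bundle satisfies $(N_1)$ if
it embeds $C$ as a projectively normal curve whose homogeneous ideal is generated
by quadrics. A finite subset of $\P^m$ is in \emph{general position} if any $m+1$
or fewer of its points are linearly independent.

\begin{thm}\label{classical}\
\begin{enumerate}
\item \textup{(\cite{M}, \cite{SD}; also \cite[4.a.1]{G})} A line bundle of degree
at least $2g+2$ on $C$ satisfies $(N_1)$.
\item \textup{(\cite[III.1]{ACGH})} A general hyperplane section of an irreducible
non-degenerate curve in $\P^{m+1}$, $m\geq1$, consists of distinct points in
general position in $\P^m$.
\end{enumerate}
\end{thm}

\begin{notation}\label{notation}
Let $C\subset\P^n$ be embedded by a non-special line bundle $L=\O_C(1)$ of degree
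$d$ satisfying $(N_1)$, so that $n=d-g$. Put
\[
V=H^0(L),\qquad V_p=H^0(L(-p))\subset V,\qquad W=H^0(\I_C(2))\subset S^2V.
\]
A dot denotes the product in $S^2V$, and juxtaposition the product of sections on
$C$. Since $W$ generates the ideal, there is an exact sequence of vector bundles
\begin{equation}\label{K}
0\to\K\to W\otimes\O_C\to N_C^*(2)\to0.
\end{equation}
The map on the right sends a quadric to its differential along $C$. Hence the
fiber of $\K$ at $p$ consists of the quadrics in $W$ that are singular at $p$:
\begin{equation}\label{fiber}
\K|_p=W\cap S^2V_p.
\end{equation}
\end{notation}

We often use that $H^1$ is right exact on a curve: if a coherent sheaf on $C$ has
no $H^1$, then neither does any quotient of it. The only other preliminary is a
piece of linear algebra.

\begin{lemma}\label{points}
Let $\Gamma\subset\P^m$ be a set of at most $2m$ points in general position. Then
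the quadrics vanishing on $\Gamma$ are spanned by the products of two linear forms
that vanish on $\Gamma$.
\end{lemma}

\begin{proof}
Let $Q$ vanish on $\Gamma$. We are free to subtract from $Q$ any product that
vanishes on $\Gamma$. If $|\Gamma|<2m$, choose $x\notin\Gamma$ with
$\Gamma\cup\{x\}$ in general position. Some pair of hyperplanes contains $\Gamma$
and misses $x$, so we can arrange that $Q(x)=0$ and adjoin $x$ to $\Gamma$. We may
therefore assume that $\Gamma=Y\sqcup Z$ with $|Y|=|Z|=m$.

Let $\Lambda$ be the hyperplane spanned by $Y$, with coordinates $w_y$ dual to the
points $y\in Y$. For $y\in Y$ and $z\in Z$, let $\ell_{yz}$ and $\ell'_{yz}$ define
the hyperplanes spanned by $(Y\setminus y)\cup z$ and $(Z\setminus z)\cup y$. Their
product vanishes on $\Gamma$. Fix $y$. Then each $\ell_{yz}|_\Lambda$ is a non-zero
multiple of $w_y$. The forms $\ell'_{yz}$, $z\in Z$, belong up to scalars to the
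basis dual to $Z\cup y$, so they span the linear forms vanishing at $y$. Thus the
restrictions to $\Lambda$ of our products span all monomials $w_yw_{y'}$ with
$y\neq y'$. Since $Q$ vanishes on $Y$, its restriction to $\Lambda$ is a
combination of these monomials. After subtracting, $Q$ vanishes on $\Lambda$ and
is itself a product.
\end{proof}

\section{The Square of the Ideal Sheaf}

In this section we prove Theorem~\ref{introkey}, in the following form.

\begin{thm}\label{key}
If $d\geq2g+3$, then $\K(1)$ is a quotient of a finite direct sum of non-special
line bundles. In particular, $H^1(\K(1))=0$.
\end{thm}

The idea is that a quadric singular at $p$ is determined by its restriction to a
hyperplane section of the projection of $C$ from $p$. There it is a sum of
products, and each product comes from a factorization of $L$. Such factorizations
give maps to $\K(1)$:

\begin{prop}\label{syzygy}
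Let $L=A\otimes B$ and fix $s,s'\in H^0(A)$. For $t,u\in H^0(B)$ put
\[
[t,u]=(st)\cdot(s'u)-(su)\cdot(s't)\in W.
\]
Then for any $t_0,t_1,t_2\in H^0(B)$, the section
\[
\theta=[t_0,t_1]\otimes t_2+[t_1,t_2]\otimes t_0+[t_2,t_0]\otimes t_1
\]
of $W\otimes B$ lies in the subbundle $\K\otimes B$, and so defines a map
$A\to\K(1)$.
\end{prop}

\begin{proof}
We check this at each point $q\in C$. As $\theta$ is trilinear and alternating in
the $t_i$, a linear substitution of determinant one lets us assume that
$t_0(q)=t_1(q)=0$. Then $\theta(q)=[t_0,t_1]\otimes t_2(q)$. All four linear forms
occurring in $[t_0,t_1]$ vanish at $q$, so $[t_0,t_1]\in\K|_q$ by \eqref{fiber}.
\end{proof}

We now prove the theorem, leaving one step to Lemma~\ref{lift}.

\begin{proof}[Proof of Theorem~\ref{key}]
Fix $p\in C$. The bundle $L(-p)$ is non-special and embeds $C$ in $\P^{n-1}$, with
$V_p$ as the space of linear forms. A general $h\in V_p$ cuts out on this curve a
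set $\Gamma$ of $d-1$ points in general position in $\P^m$, where $m=n-2=d-g-2$.
The hypothesis $d\geq2g+3$ says exactly that
\[
|\Gamma|\leq2m.
\]
By \eqref{fiber}, reduction modulo $h$ gives a map
\[
\rho:\K|_p\to S^2\bigl(V_p/\langle h\rangle\bigr),
\]
whose image consists of quadrics on $\P^m$ vanishing on $\Gamma$. It is injective,
because $C$ is irreducible and non-degenerate and so lies on no quadric divisible
by $h$.

Let $U\subset\K|_p$ be spanned by the images at $p$ of all maps
$A\otimes L^{-1}\to\K$ with $A$ a non-special line bundle. By Lemma~\ref{lift},
$\rho(U)$ contains every product of two linear forms that vanishes on $\Gamma$. By
Lemma~\ref{points} it therefore contains every quadric vanishing on $\Gamma$. Since
$\rho$ is injective, $U=\K|_p$. Thus finitely many non-special line bundles
generate $\K(1)$ at $p$, hence in a neighborhood of $p$. Finitely many such
neighborhoods cover $C$.
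\end{proof}

\begin{lemma}\label{lift}
In the situation above, let $\ell,\ell'\in V_p$ be non-zero modulo $h$, and suppose
that $\ell\cdot\ell'$ vanishes on $\Gamma\subset\P^m$. Then the class of
$\ell\cdot\ell'$ modulo $h$ lies in $\rho(U)$.
\end{lemma}

\begin{proof}
Write $\Gamma=D+D'$ with $\ell\in H^0(L(-p-D))$ and $\ell'\in H^0(L(-p-D'))$. Each
of $D$ and $D'$ lies in a hyperplane of $\P^m$. By general position each has at
most $m$ points and imposes independent conditions on $V_p$. As $L(-p)$ is
non-special, so are $L(-p-D)$ and $L(-p-D')$.

Put $A=\O_C(D)$ and $B=\O_C(p+D')$, with canonical sections $s$ and $t_0$, and
identify $L$ with $A\otimes B$ so that $h=st_0$. Then
\[
\ell=st_1,\qquad \ell'=s't_0
\]
for some $t_1\in H^0(B(-p))$ and $s'\in H^0(A)$. We have just seen that
$A\cong L(-p-D')$ and $B(-p)\cong L(-p-D)$ are non-special. The latter provides
$t_2\in H^0(B)$ with $t_2(p)\neq0$. Since $t_0(p)=t_1(p)=0$, the section of
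Proposition~\ref{syzygy} has value $[t_0,t_1]\otimes t_2(p)$ at $p$. Hence $U$
contains
\[
[t_0,t_1]=h\cdot(s't_1)-\ell\cdot\ell',
\]
which reduces to $-\ell\cdot\ell'$ modulo $h$.
\end{proof}

By \eqref{K}, Theorem~\ref{key} makes $W\otimes V\to H^0(N_C^*(3))$ surjective.
This map factors through $H^0(\I_C(3))$, and $H^1(\I_C(3))=0$, so we recover
Rathmann's vanishing $H^1(\I_C^2(3))=0$. The same reasoning applies to every power.

\section{Vanishing for Higher Powers}

The implication $(2)\Rightarrow(3)$ below is \cite[4.1]{V}. Non-speciality is used
there as well, and is forced by $(3)$, since $H^2(\I_C(1))\cong H^1(L)$.

\begin{thm}\label{general}
Let $C\subset\P^n$ be embedded by a non-special line bundle satisfying $(N_1)$. The
following are equivalent:
\begin{enumerate}
\item $H^1(\K(1))=0$;
\item $H^1(\I_C^2(3))=0$;
\item $H^i(\I_C^a(k))=0$ for all $a\geq1$, $i>0$ and $k\geq2a-1$.
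\end{enumerate}
\end{thm}

\begin{proof}
Assume $(1)$, and let $a\geq0$ and $j\geq1$. The $a$-th symmetric power of the
surjection in \eqref{K}, twisted by $\O_C(j)$, gives
\[
0\to\K_a(j)\to S^aW\otimes\O_C(j)\to (S^aN_C^*)(2a+j)\to0.
\]
Here $\K_0=0$, and for $a\geq1$ the kernel $\K_a$ is the image of
$\K\otimes S^{a-1}W$. As $L$ is globally generated, $\K_a(j)$ is a quotient of a
direct sum of copies of $\K(1)$, so $H^1(\K_a(j))=0$. Also $H^1(\O_C(j))=0$. It
follows that $(S^aN_C^*)(2a+j)$ has no higher cohomology and, by projective
normality, that
\[
S^aW\otimes S^jV\to H^0\bigl((S^aN_C^*)(2a+j)\bigr)
\]
is surjective. This map factors through $H^0(\I_C^a(2a+j))$. The sequence
\begin{equation}\label{powers}
0\to\I_C^{a+1}\to\I_C^a\to S^aN_C^*\to0
\end{equation}
now gives $H^i(\I_C^{a+1}(k))\cong H^i(\I_C^a(k))$ for $i>0$ and $k\geq2a+1$.
Starting from $\I_C^0=\O_{\P^n}$, we obtain $(3)$ by induction on $a$.

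Clearly $(3)$ implies $(2)$. If $(2)$ holds, then both maps in
$W\otimes V\to H^0(\I_C(3))\to H^0(N_C^*(3))$ are surjective. By \eqref{K},
$H^1(\K(1))$ then injects into $W\otimes H^1(L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bundle $L$ is non-special, and satisfies $(N_1)$ by Theorem~\ref{classical}.
Condition $(1)$ of Theorem~\ref{general} holds by Theorem~\ref{key}.
\end{proof}

The consequences for regularity follow as in \cite[4.2]{V}:

\begin{cor}
Suppose $d\geq2g+3$.
\begin{enumerate}
\item $\I_C^a$ is $(2a+1)$-regular for every $a\geq1$.
\item $\I_C^a$ is $2a$-regular for every $a\geq2$ if and only if the Gauss--Wahl map
$\Phi_L:\wedge^2V\to H^0(\omega_C\otimes L^2)$ is surjective.
\end{enumerate}
\end{cor}

\begin{proof}
For $i\geq3$ and $k\geq-i$ we have $H^i(\I_C^a(k))=H^i(\O_{\P^n}(k))=0$. So
Theorem~\ref{main} gives the first statement, and reduces $2a$-regularity to the
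vanishing of $H^2(\I_C^a(2a-2))$. For $a\geq2$, Theorem~\ref{main} and
\eqref{powers} identify this group with $H^1(S^{a-1}(N_C^*(2)))$. When $a=2$ it is
the cokernel of $\Phi_L$ \cite[1.7.1, 1.7.3]{W}. When $a>2$, the bundle
$S^{a-1}(N_C^*(2))$ is a quotient of $S^{a-2}W\otimes N_C^*(2)$.
\end{proof}

We close by examining the role of the degree bound. Nothing above depends on the
next example.

\begin{example}\label{limits}
Let $C\subset\P^n$ be embedded by a non-special line bundle of degree $d=g+n$. Since
$\deg N_C=(n+1)d+2g-2$, Riemann--Roch gives
\[
\chi(\O_C(3))+\chi(N_C^*(3))=(n-3)g+2n^2+2.
\]
This is a lower bound for $h^0((\O_{\P^n}/\I_C^2)(3))$. As
$h^0(\O_{\P^n}(3))=\binom{n-1}{3}+2n^2+2$, we find
\begin{equation}\label{count}
h^1(\I_C^2(3))\geq(n-3)g-\binom{n-1}{3}.
\end{equation}
For $g=2$ and $d=6$ the right side is $1$, so $2g+3$ cannot be lowered to $2g+2$.
Rathmann \cite[3.4]{R} shows this for all hyperelliptic curves.

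The statement \cite[3.3]{V} asserts that $H^1(\I_C^2(3))=0$ whenever $L$ is
non-special and there is a point $p$ with the following properties: every
effective divisor of degree six imposes independent conditions on $H^0(L(2p))$, and
$L(2p-2q)$ satisfies Green's condition $(N_2)$ for all $q\in C$.

Let $C$ be Brill--Noether--Petri general of genus $10$. The difference variety
$C_6-C_3\subset\operatorname{Pic}^3(C)$ has dimension at most $9$, so there is a line
bundle $B$ of degree $21$ with $B\otimes\omega_C^{-1}\notin C_6-C_3$. By Serre
duality, $H^1(B(-Z))=0$ for every effective divisor $Z$ of degree six. Farkas and
Kemeny \cite[1.5]{FK} prove that on such a curve of even genus $g$, a line bundle $B$
of degree $2g+1$ has Koszul group $K_{g/2-1,2}(C,B)=0$ exactly when
$B\otimes\omega_C^{-1}\notin C_{g/2+1}-C_{g/2-2}$. Thus $K_{4,2}(C,B)=0$.

For non-special $F$ with $F$ and $F(-q)$ globally generated, $K_{j,2}(C,F)=0$ implies
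$K_{j-1,2}(C,F(-q))=0$ \cite[2.1]{FK}. Hence $K_{2,2}(C,B(-2q))=0$ for every $q$. For a
non-special very ample line bundle this vanishing is equivalent to $(N_2)$
\cite[\S1.3]{L}. So $L=B(-2p)$ satisfies all the hypotheses, for any $p$. But $d=19$
and $n=9$, and \eqref{count} gives $h^1(\I_C^2(3))\geq60-56=4$.
\end{example}

In our proof the full strength of the degree bound is used only in the inequality
$|\Gamma|\leq2m$. For a non-trigonal canonical curve the corresponding set has
$2m+3$ points in general position and lies on no pair of hyperplanes. The argument
therefore does not reach the conjecture of Wahl \cite{W} treated in \cite{ABS}.

\end{document}
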